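\documentclass[a4paper,UKenglish]{lipics-v2021}

\title{On Small Models of Fluted Languages with Periodic Counting}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On Small Models of Fluted Languages with Periodic Counting}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic}
\keywords{fluted fragment, periodic counting, satisfiability, small models}
\nolinenumbers
\hideLIPIcs

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FLPC}{\mathcal{FLPC}}
\newcommand{\tow}{\mathfrak{t}}
\newcommand{\sizeof}[1]{\lVert #1\rVert}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kojelis's theorem that the finite and general satisfiability problems for the fluted fragment with periodic counting are \textsc{Tower}-complete, are in $\ell$-\textsc{NExpTime} for $\ell{+}1$ variables, and are \textsc{NExpTime}-complete for two. All the upper bounds come from one construction, which turns an arbitrary model into a model with a short description. It needs no normal form, no elimination of variables and no integer programming. It also shows that finitely satisfiable sentences with $\ell{+}1$ variables have models of $\ell$-fold exponential size.
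\end{abstract}

\section{Introduction}

In the \emph{fluted fragment} $\FL$ of first-order logic, the arguments of an atom must be the most recently quantified variables, listed in their order of quantification. Adding equality and quantifiers which place the number of witnesses in an arithmetic progression gives the \emph{fluted fragment with periodic counting}, $\FLPC$. In this language, ``Every editor sends each paper to an odd number of referees'' reads
\begin{equation}\label{eq:example}
\forall x_1\Big(\mathit{ed}(x_1)\to\forall x_2\big(\mathit{paper}(x_2)\to
\exists_{[1^{+2}]}x_3\,(\mathit{ref}(x_3)\wedge\mathit{sends}(x_1,x_2,x_3))\big)\Big).
\end{equation}

Fluted logic goes back to Quine~\cite{Quine69} and Purdy~\cite{Purdy96}. Pratt-Hartmann, Szwast and Tendera~\cite{PST19} showed that its satisfiability problem is non-elementary, and Pratt-Hartmann~\cite{PH21} that it stays decidable under threshold counting. Periodic counting, which destroys the finite model property, was settled by Kojelis~\cite{Koj25} (see also~\cite[Ch.~4]{KojThesis}). He proved that finite and general satisfiability for the $(\ell{+}1)$-variable sub-fragment $\FLPC^{\ell+1}$ are in $\ell$-\textsc{NExpTime} for every $\ell\geq1$. By the lower bounds of~\cite{PST19}, both problems are then \textsc{NExpTime}-complete for $\FLPC^2$ and \textsc{Tower}-complete for $\FLPC$.

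Our purpose is to prove this theorem more simply. The proof in~\cite{Koj25} first passes to a normal form and to countable models. For two variables, it makes models globally homogeneous, encodes them by a system of linear inequations with disjunctions over $\N\cup\{\aleph_0\}$, and appeals to the complexity of integer programming. For more variables, it introduces a second, local, kind of homogeneity and uses it to remove one variable at a time.

We leave the sentence as it is and shrink its model, treating all $\ell\geq1$ alike. In Section~\ref{sec:select} we choose a few representative tuples, and then a sample of the domain on which the witness counts of those tuples are preserved. The only arithmetic fact needed is that a proper subgroup of a finite group has at most half its elements. In Section~\ref{sec:models} a one-line recursion makes the sample into a model, and the decision procedure guesses that model and checks it. The upper bounds are proved from scratch. For hardness we cite~\cite{PST19}, as does~\cite{Koj25}.

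Several ideas are borrowed. Letting a tuple copy the behaviour of a representative, and swapping two elements to respect equality, both come from the homogeneity arguments of~\cite{Koj25}. Our colours are the usual bisimulation types of a tree of bounded height; they record semantically what the variable reductions of~\cite{PST19,PH21,Koj25} record with fresh predicates. Keeping witnesses up to a threshold is standard for counting logics (cf.~\cite{PH08}). The subgroup argument is an easy modular relative of sparse-solution bounds for integer programs~\cite{ES06}, and bounds of that kind underlie the analysis of one-variable logics in~\cite{PH08,Bed20}. Lemma~\ref{lem:truth} follows the pattern of filtration in modal logic. Other two-variable logics with arithmetic are studied in~\cite{BBR20,BKT20,BLPT26}.

\section{Preliminaries}\label{sec:prelim}

We treat tuples as words, write $\varepsilon$ for the empty word, and write $A^{\leq k}$ for the set of words over $A$ of length at most $k$. For $n,p\in\N$, let $n^{+p}=\{n+ip\mid i\in\N\}$. No infinite cardinal belongs to this set. Put $\tow(0,x)=x$ and $\tow(k{+}1,x)=2^{\tow(k,x)}$. The class $\ell$-\textsc{NExpTime} is given by non-deterministic time $\tow(\ell,\mathrm{poly}(x))$ on inputs of length $x$, and \textsc{Tower} by time bounded by a tower of twos of elementary height~\cite{Sch16}.

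Signatures are relational and contain the binary predicate $=$, interpreted as identity. The arguments of a fluted atom can be recovered from its position, so we omit variables. The $\FLPC$-formulas of \emph{level} $k$ are evaluated in a structure $\fA$ at words $\bar a\in A^k$, and are defined as follows.
\begin{itemize}
\item A predicate $r$ of arity $j\leq k$ is a formula of level $k$. It holds at $\bar a$ if the suffix of $\bar a$ of length $j$ is in $r^\fA$.
\item Boolean combinations of formulas of level $k$ have level $k$, and the usual meaning.
\item If $\chi$ has level $k{+}1$, then $\exists_{[n^{+p}]}\chi$ has level $k$. It holds at $\bar a$ if $|W^\fA(\bar a,\chi)|\in n^{+p}$, where
\[
W^\fA(\bar a,\chi)=\{c\in A\mid \fA,\bar ac\models\chi\}.
\]
\end{itemize}
A \emph{sentence} is a formula of level $0$. It is in $\FLPC^m$ if its quantifiers are nested at most $m$ deep, that is, if it uses at most $m$ variables once these are restored. The ordinary quantifiers are $\exists\chi:=\neg\exists_{[0^{+0}]}\chi$ and $\forall\chi:=\exists_{[0^{+0}]}\neg\chi$. Thus (\ref{eq:example}) becomes $\forall(\mathit{ed}\to\forall(\mathit{paper}\to\exists_{[1^{+2}]}(\mathit{ref}\wedge\mathit{sends})))$. The length of $\varphi$, with numbers written in binary, is $\sizeof\varphi$.

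From now on fix $\ell\geq1$ and an $\FLPC^{\ell+1}$-sentence $\varphi$. The signature consists of $=$ and the predicates of $\varphi$, so all arities are at most $\ell{+}1$. Put
\[
s=\sizeof\varphi+1\qquad\text{and}\qquad E=\tow(\ell,2s).
\]
For $0\leq k\leq\ell{+}1$, let $\Phi_k$ consist of the subformulas of $\varphi$ occurring under exactly $k$ quantifiers, together with all predicates of arity at most $k$. Then $|\Phi_k|\leq s$.

Let $M$ be the product of all non-zero periods $p$ in $\varphi$, multiplied by $n_{\max}+2$, where $n_{\max}$ is the largest offset $n$ in $\varphi$ (or $0$ if there is none). Counting binary digits gives $2\leq M\leq2^s$. Each of $s$, $M^2$ and $\ell{+}1$ is at most $E$. For cardinals $x$ and $y$, write $x\approx y$ if they are equal, or both infinite, or both finite, at least $M$ and congruent modulo $M$. Since $M$ exceeds every offset and is divisible by every non-zero period,
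\begin{equation}\label{eq:approx}
x\approx y\quad\text{implies}\quad(x\in n^{+p}\iff y\in n^{+p})
\qquad\text{for each quantifier $\exists_{[n^{+p}]}$ of $\varphi$.}
\end{equation}

Some sentences, such as $\neg\exists_{[0^{+1}]}\top$, have only infinite models, so we need a measure of size which covers these too. A structure has \emph{width at most $w$} if its domain can be partitioned into at most $w$ \emph{blocks}, each a singleton or countably infinite, so that every permutation mapping each block onto itself is an automorphism. For a finite structure, this just means having at most $w$ elements.

\section{Representatives and Samples}\label{sec:select}

Take a model $\fA\models\varphi$ of any cardinality. We make two selections from it, the first of tuples and the second of elements.

Regard $A^{\leq\ell}$ as a tree with root $\varepsilon$, in which the children of a word $\bar a$ of length less than $\ell$ are the words $a\bar a$ with $a\in A$. Letters are added on the \emph{left}, so the ancestors of a word are its suffixes. Working upwards from the leaves, define the \emph{colour} of $\bar a\in A^k$ to be the pair consisting of the set of formulas of $\Phi_k$ true at $\bar a$ and the set of colours of the children of $\bar a$.

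Let $d_k$ be the number of colours of words of length $k$, with $d_{\ell+1}=0$. Writing $x=s+d_{k+1}\geq2$, we have $d_k\leq2^x$, and so
\[
2(s+d_k)\leq2^{x+2}\leq2^{2x}=2^{2(s+d_{k+1})}.
\]
By downward induction, $2(s+d_k)\leq\tow(\ell{+}1{-}k,2s)$. Hence $d_k\leq E$ for $1\leq k\leq\ell$.

At every node, designate one child of each colour that occurs among its children. We define a colour-preserving map $h$ from the root down: $h(\varepsilon)=\varepsilon$, and $h(a\bar a)$ is the designated child of $h(\bar a)$ with the colour of $a\bar a$. This child exists because $\bar a$ and $h(\bar a)$ have the same colour. By construction, $h$ preserves lengths and the child relation. On words of length $1$ its value depends only on the colour, whence $h(h(a))=h(a)$. Every value of $h$ is reached from the root through designated children, so there are at most $1+E+\dots+E^\ell\leq E^{\ell+1}$ values. This proves our first lemma.

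\begin{lemma}\label{lem:rep}
There is a length-preserving map $h\colon A^{\leq\ell}\to A^{\leq\ell}$, whose image $T$ has at most $E^{\ell+1}$ members, such that:
\begin{description}
\item[(H1)] $\bar a$ and $h(\bar a)$ satisfy the same formulas of $\Phi_{|\bar a|}$ in $\fA$;
\item[(H2)] if $\bar a'$ is a suffix of $\bar a$, then $h(\bar a')$ is a suffix of $h(\bar a)$;
\item[(H3)] $h(h(a))=h(a)$ for all $a\in A$.
\end{description}
\end{lemma}

The words in $T$ are our \emph{representatives}. Only their witnesses will ever be counted, so let
\[
\cS=\{W^\fA(\bar t,\chi)\mid \bar t\in T,\ \chi\in\Phi_{|\bar t|+1}\}.
\]
Then $|\cS|\leq s|T|\leq E^{\ell+2}$. We next sample elements of $A$, with repetitions, so that each set in $\cS$ keeps its size up to $\approx$.

\begin{lemma}\label{lem:sample}
There are a set $B$ and a map $f\colon B\to A$ with $|f^{-1}(S)|\approx|S|$ for all $S\in\cS$. Moreover, $B$ is partitioned into at most $|\cS|M^2$ blocks, each a singleton or countably infinite, and $f$ is constant on each block. If $A$ is finite, so is $B$.
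\end{lemma}

\begin{proof}
The set $B$ will consist of copies of elements of $A$, and $f$ will send each copy to its original. Let $S_1,\dots,S_m$ be the finite members of $\cS$, and $U$ their union. Choose $\min(|S_i|,M)$ elements from each $S_i$, and let $K$ be the set of all elements chosen.

For $a\in U\setminus K$, let $v_a\in(\Z/M\Z)^m$ have $i$th entry $1$ if $a\in S_i$, and $0$ otherwise. Take a minimal $G\subseteq U\setminus K$ whose vectors generate the same subgroup as all these vectors do. By minimality, adding the generators one at a time enlarges the generated subgroup at each step, and hence at least doubles it. So $2^{|G|}\leq M^m$, which gives $|G|\leq m(M-1)$. As $Mv_a=0$ for each $a$, we can write
\begin{equation}\label{eq:sum}
\sum_{a\in U\setminus K}v_a=\sum_{a\in G}\lambda_av_a\qquad\text{with }0\leq\lambda_a<M.
\end{equation}
Put into $B$ one copy of each $a\in K$ and $\lambda_a$ copies of each $a\in G$, all as singleton blocks. There are at most $mM+m(M-1)^2\leq mM^2$ of these. For each infinite $S\in\cS$, pick an element of $S\setminus U$ and add one block of $\aleph_0$ copies of it.

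Every infinite $S\in\cS$ now has an infinite preimage, and no infinite block meets any $f^{-1}(S_i)$. If $|S_i|\leq M$, then $S_i\subseteq K$ and $|f^{-1}(S_i)|=|S_i|$. Otherwise both numbers are at least $M$, and they are congruent modulo $M$ by the $i$th entry of (\ref{eq:sum}).
\end{proof}

\section{Small Models}\label{sec:models}

We now build a model of $\varphi$ on the sample $B$. Each word over $B$ of length at most $\ell$ will imitate a representative, and treat $c\in B$ as that representative treats $f(c)$. Equality calls for one adjustment: an element must treat \emph{itself} as its representative treats itself.

For every $a\in T$ of length $1$, the set $\{a\}=W^\fA(a,=)$ is in $\cS$. As $M\geq2$, it has exactly one preimage under $f$. In particular, $B$ is non-empty. For $b\in B$, let $b^*$ be the unique element with $f(b^*)=h(f(b))$, and put
\[
f_b=f\circ(b\ b^*),
\]
where $(b\ b^*)$ is the permutation of $B$ exchanging $b$ and $b^*$ (the identity if they coincide). For a word $\bar b$ with last letter $b$ put $f_{\bar b}=f_b$, and put $f_\varepsilon=f$. For all words $\bar b$ and all $b,c\in B$ we have:
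\begin{description}
\item[(F1)] $|f_{\bar b}^{-1}(S)|\approx|S|$ for each $S\in\cS$, since permuting $B$ changes no cardinalities;
\item[(F2)] $h(f_{\bar b}(c))=h(f(c))$, since $h(f(b^*))=h(f(b))$ for every $b$, by (H3);
\item[(F3)] $f_b(c)=h(f(b))$ if and only if $c=b$, by the uniqueness of $b^*$.
\end{description}

Define a length-preserving map $g\colon B^{\leq\ell+1}\to A^{\leq\ell+1}$ by
\begin{equation}\label{eq:g}
g(\varepsilon)=\varepsilon,\qquad g(\bar bc)=h(g(\bar b))\,f_{\bar b}(c).
\end{equation}
Thus $g$ reads its argument from left to right, replacing the word built so far by its representative before appending the next letter. Let $\fB$ be the structure on $B$ in which, for each predicate $r$ other than $=$ and each word $\bar d$ of the appropriate length,
\begin{equation}\label{eq:B}
\bar d\in r^\fB\iff g(\bar d)\in r^\fA.
\end{equation}
Since $g(bc)=h(f(b))\,f_b(c)$, property (F3) says that (\ref{eq:B}) holds for equality as well.

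Fluted atoms inspect suffixes, so we must check that $g$ respects them.

\begin{lemma}\label{lem:suffix}
Let $\bar d$ be a suffix of $\bar b\in B^{\leq\ell+1}$, and let $\bar a$ be the suffix of $g(\bar b)$ of the same length. If $|\bar d|\neq1$, then $\bar a=g(\bar d)$. If $|\bar d|=1$, then $h(\bar a)=h(g(\bar d))$.
\end{lemma}

\begin{proof}
We use induction on $|\bar d|$. Length $0$ is trivial, and length $1$ is (F2). Otherwise write $\bar b=\bar b'c$ and $\bar d=\bar d'c$, and let $\bar a'$ be the suffix of $g(\bar b')$ of length $|\bar d'|$. Either case of the inductive hypothesis gives $h(\bar a')=h(g(\bar d'))$. So $h(g(\bar d'))$ is a suffix of $h(g(\bar b'))$, by (H2). The words $\bar d'$ and $\bar b'$ have the same last letter, so $f_{\bar d'}(c)=f_{\bar b'}(c)$. By (\ref{eq:g}), $g(\bar d)$ is therefore a suffix of $g(\bar b)$.
\end{proof}

\begin{lemma}\label{lem:truth}
For all $k\leq\ell{+}1$, $\theta\in\Phi_k$ and $\bar b\in B^k$, we have $\fB,\bar b\models\theta$ if and only if $\fA,g(\bar b)\models\theta$. In particular, $\fB\models\varphi$.
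\end{lemma}

\begin{proof}
We use induction on $\theta$. Suppose $\theta$ is a predicate $r$ of arity $j$, and let $\bar d$ and $\bar a$ be the suffixes of length $j$ of $\bar b$ and $g(\bar b)$. By (\ref{eq:B}), we need that $g(\bar d)\in r^\fA$ exactly when $\bar a\in r^\fA$. If $j\neq1$, these two words are equal by Lemma~\ref{lem:suffix}. If $j=1$, that lemma gives them the same representative, and (H1) applies because $r\in\Phi_1$.

The Boolean cases are immediate. Suppose $\theta=\exists_{[n^{+p}]}\chi$, so that $k\leq\ell$ and $\chi\in\Phi_{k+1}$. Put $\bar t=h(g(\bar b))\in T$. By (\ref{eq:g}) and the inductive hypothesis,
\[
W^\fB(\bar b,\chi)=\{c\in B\mid\fA,\bar t\,f_{\bar b}(c)\models\chi\}=f_{\bar b}^{-1}\big(W^\fA(\bar t,\chi)\big).
\]
As $W^\fA(\bar t,\chi)\in\cS$, it follows from (F1) and (\ref{eq:approx}) that $\fB,\bar b\models\theta$ if and only if $\fA,\bar t\models\theta$. By (H1), the latter is equivalent to $\fA,g(\bar b)\models\theta$.
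\end{proof}

It remains to bound the width of $\fB$. Let $\pi$ be a permutation of $B$ preserving each block of Lemma~\ref{lem:sample}, so that $f\circ\pi=f$. The element $b^*$ depends only on $f(b)$, and no other element shares its $f$-value. Hence $\pi(b)^*=b^*=\pi(b^*)$, and
\[
f_{\pi(b)}\circ\pi=f\circ\big(\pi(b)\ \pi(b^*)\big)\circ\pi=f\circ\pi\circ(b\ b^*)=f_b.
\]
Induction along (\ref{eq:g}) now gives $g(\pi(\bar b))=g(\bar b)$ for all $\bar b$, so $\pi$ is an automorphism by (\ref{eq:B}). There are at most $|\cS|M^2\leq E^{\ell+3}$ blocks, and we have proved the small model property.

\begin{theorem}\label{th:small}
Let $\ell\geq1$, let $\varphi$ be an $\FLPC^{\ell+1}$-sentence, and let $E=\tow(\ell,2\sizeof\varphi+2)$. If $\varphi$ has a model, it has one of width at most $E^{\ell+3}$. If $\varphi$ has a finite model, it has one with at most $E^{\ell+3}$ elements.
\end{theorem}

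To decide finite satisfiability, we guess a structure of this size and evaluate each formula of $\Phi_k$ at each $k$-tuple, subformulas first. For general satisfiability we do the same, but write down only $\ell{+}1$ elements of each infinite block.

In detail, guess a finite structure $\fC$ partitioned into at most $E^{\ell+3}$ blocks, each of size $1$ or $\ell{+}1$. Check that every transposition within a block, and hence every block-preserving permutation, is an automorphism. Let $\fC^+$ result from enlarging each non-singleton block to a countably infinite one, a tuple being in $r^{\fC^+}$ if some block-preserving permutation takes it into $r^\fC$. Then $\fC^+$ has width at most $E^{\ell+3}$ and contains $\fC$ as an induced substructure. Up to isomorphism, every structure of width at most $E^{\ell+3}$ arises in this way: keep $\ell{+}1$ elements of each infinite block, and note that any tuple of length at most $\ell{+}1$ can be moved into the part kept by a block-preserving permutation.

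We compute the truth values \emph{in $\fC^+$} of the formulas of $\Phi_k$ at the words $\bar c\in C^k$, and accept if $\varphi$ is true. Only a formula $\exists_{[n^{+p}]}\chi$ needs comment. Put $W=W^{\fC^+}(\bar c,\chi)$; the set $W\cap C$ has already been computed. In an infinite block, any two elements not occurring in $\bar c$ are exchanged by an automorphism fixing $\bar c$. So $W$ contains all such elements of the block or none, and at least one of them lies in $C$ because $k\leq\ell$. Consequently, if $W\cap C$ contains an element of a non-singleton block that does not occur in $\bar c$, then $W$ is infinite and the formula is false. Otherwise $W=W\cap C$, and we test whether its size is in $n^{+p}$.

Both procedures are correct by Theorem~\ref{th:small}. The guessed structure has at most $(\ell{+}1)E^{\ell+3}\leq E^{\ell+4}$ elements, and only words of length at most $\ell{+}1$ are inspected. The running time is therefore $E^{O(\ell^2)}$, which is at most $\tow(\ell,O(\sizeof\varphi))$ for fixed $\ell$.

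\begin{theorem}[Kojelis~\cite{Koj25}]\label{th:upper}
For each $\ell\geq1$, finite and general satisfiability of $\FLPC^{\ell+1}$-sentences are in $\ell$-\textsc{NExpTime}.
\end{theorem}

For an arbitrary $\FLPC$-sentence $\varphi$, take $\ell=\sizeof\varphi$ and try all guesses in turn. The time needed is bounded by a tower of twos of height $O(\sizeof\varphi)$.

The matching lower bounds hold without counting or equality. By~\cite{PST19}, $\FL$ has the finite model property, and satisfiability for its $2m$-variable sub-fragment is $m$-\textsc{NExpTime}-hard for every $m\geq1$. The reductions are uniform in $m$, so satisfiability for $\FL$ is \textsc{Tower}-hard. We arrive at the main result.

\begin{theorem}[Kojelis~\cite{Koj25}]\label{th:main}
Finite and general satisfiability are \textsc{NExpTime}-complete for $\FLPC^2$ and \textsc{Tower}-complete for $\FLPC$.
\end{theorem}

\section{Discussion}

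The proof is short because of the order in which its choices are made. Once the representatives are fixed, all that must be preserved is the approximate size of a few \emph{subsets} of the domain, however many variables the sentence has. The given model already meets these requirements, so there is no system of constraints to solve, and it suffices to thin the model out. The tower of exponentials enters only when colours are counted.

The size bound of Theorem~\ref{th:small} is not stated in~\cite{Koj25}. Applying the general bound on solutions of integer programs to the systems built there gives one exponential more.

Flutedness enters the construction through Lemma~\ref{lem:suffix}: the map $g$ respects suffixes, but need not respect other rearrangements of a word. Some such limitation is unavoidable. By separate results of~\cite{Koj25}, which we have not revisited, allowing reversed argument sequences makes finite satisfiability undecidable already with three variables.

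Our argument leaves two questions open.
\begin{enumerate}
\item Is (finite) satisfiability for $\FLPC^3$ in \textsc{NExpTime}, as it is for the three-variable sub-fragment of $\FL$~\cite{PST19}?
\item For $m\geq3$, where between $\lfloor m/2\rfloor$-\textsc{NExpTime} and $(m{-}1)$-\textsc{NExpTime} does the complexity of $\FLPC^m$ lie?
\end{enumerate}

\end{document}
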